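\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{Small dense subgraphs, clique subdivisions, and the conjecture of Liu and Montgomery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $\sigma(G)$ for the largest $t$ such that $G$ contains a subdivision of $K_t$.
If $G$ has average degree $d$, its crux $c$ is the least order of a subgraph with
average degree at least $d/100$. Liu and Montgomery conjectured that
$\sigma(G)=\Omega(\min\{d,\sqrt{c/\log c}\})$. Im, Kim, Kim and Liu obtained this
bound up to a power of a double logarithm. We prove the conjecture in a stronger form:
$\log c$ can be replaced by $\log(2+c/d)$, and $1/100$ by any constant less than $1$.
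The resulting bound is best possible up to a constant factor throughout the range of
$c$ and $d$. It follows from a sharp estimate on the order of the smallest dense
subgraph in a graph with no subdivision of $K_t$.
\end{abstract}

\section{Introduction}

A \emph{subdivision} of $K_t$ consists of $t$ \emph{branch vertices} and internally
disjoint paths, one joining each pair of them. Let $\sigma(G)$ be the largest $t$ for
which the graph $G$ contains such a subdivision. Bollob\'as and Thomason \cite{BT} and
Koml\'os and Szemer\'edi \cite{KS2} showed that average degree $d$ forces
$\sigma(G)=\Omega(\sqrt d)$. Disjoint copies of $K_{d,d}$ show that this cannot be
improved, because each component has too few vertices to hold more paths. Much larger
subdivisions exist when small dense subgraphs are excluded. For instance, Liu and
Montgomery \cite{LM} proved Mader's conjecture that $\sigma(G)=\Omega(d)$ for
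$C_4$-free graphs. The survey \cite{Mo2} describes these and related developments.

The following parameter measures how much room a graph offers. For $0<\alpha<1$ and a
graph $G$ of average degree $d>0$, the \emph{crux} $c_\alpha(G)$ is the least number of
vertices in a subgraph of $G$ with average degree at least $\alpha d$. The name comes
from Haslegrave, Hu, Kim, Liu, Luan and Wang \cite{HHKLLW}. Liu and Montgomery
\cite{LM} (see also \cite{IKKL}) proposed that low degree and lack of room are the only
obstacles to a large clique subdivision. With $c=c_{1/100}(G)$, their conjecture says
that
\[
 \sigma(G)=\Omega(s),\qquad\text{where } s=\min\Big\{d,\sqrt{c/\log c}\Big\}.
\]
Im, Kim, Kim and Liu \cite{IKKL} came close to it by proving
$\sigma(G)=\Omega\big(s/(\log\log s)^6\big)$. Our main result settles the conjecture.

\begin{theorem}\label{main}
For every $0<\alpha<1$ there is $\beta>0$ such that every graph $G$ with average degree
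$d>0$ and $c_\alpha(G)=c$ satisfies
\[
 \sigma(G)\ \ge\ \beta\,\min\left\{d,\ \sqrt{\frac{c}{\log(2+c/d)}}\right\}.
\]
\end{theorem}

This goes beyond the conjecture in two ways. First, the logarithm is bounded when
$c=O(d)$, so the estimate is never weaker than $\Omega(\sqrt d)$. Second, $\alpha$ may
be close to $1$. This matters for expanders. Suppose that $G$ is $d$-regular on $n$
vertices and that at least $\delta d|X|$ edges leave each set $X$ of at most $n/2$
vertices. Then $c_{1-\delta/2}(G)>n/2$, and hence
$\sigma(G)=\Omega_\delta\big(\min\{d,\sqrt{n/\log(2+n/d)}\}\big)$ for every fixed
$\delta>0$. For regular graphs whose nontrivial eigenvalues are a small fraction of $d$,
large clique subdivisions were found by Dragani\'c, Krivelevich and Nenadov \cite{DKN}.

We derive Theorem \ref{main} from a statement about the structure of graphs that
exclude a clique subdivision.

\begin{theorem}\label{small}
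For every $0<\alpha<1$ there is $C$ with the following property. Let $t$ be a positive
integer, and let $G$ be a graph with average degree $d\ge Ct$ and $\sigma(G)<t$. Then
$G$ has a subgraph with average degree at least $\alpha d$ and at most
$Ct^2\log(2+t^2/d)$ vertices.
\end{theorem}

Results of this kind reduce questions about graphs with no $K_t$-subdivision to small
graphs. A version with polylogarithmic losses is used for that purpose in the recent
preprint \cite{Chrom}.

Blow-ups of bounded degree expanders, the standard examples for this problem (see
\cite{IKKL,LM}), show that Theorem \ref{main} has the right order of magnitude. We check
this for all $c\ge d$ with $d$ large. Fix an even integer $\Delta\ge36/\alpha^2$. By
Friedman's theorem \cite{Fr}, there is $N_0\ge\Delta^2$ such that for each $N\ge N_0$
some $\Delta$-regular graph $F$ on $N$ vertices has all nontrivial eigenvalues at most
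$3\sqrt\Delta\le\alpha\Delta/2$ in absolute value. Take $b=\lceil d/\Delta\rceil$ and
$N=\max\{N_0,\lceil 2c/(\alpha b)\rceil\}$. Form $G$ by replacing each vertex of $F$
with an independent set of size $b$ and each edge with a complete bipartite graph. Then
$G$ is regular of degree $\Delta b\in[d,2d]$, so $\sigma(G)\le 2d+1$. By the expander
mixing lemma, any $x$ vertices span average degree at most
$\Delta b\,(x/(Nb)+\alpha/2)$. Hence $c_\alpha(G)\ge\alpha Nb/2\ge c$.

Now consider a $K_t$-subdivision in $G$, and put $j=\lfloor\frac12\log_\Delta N\rfloor$.
Suppose first that at least half of the branch vertices lie over one ball of radius $j$
in $F$. At least $t/(2\Delta+2)$ of these are pairwise nonadjacent, and each pair of
them uses its own vertex over the concentric ball of radius $j+1$. This gives
$t^2=O(b\sqrt N)$. If there is no such ball, then at least $t^2/4$ of the paths have at
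least $j$ internal vertices, so $t^2\le4Nb/j$. In both cases
$t^2=O(c/\log(2+c/d))$.

Our approach resembles the proof of the Erd\H{o}s--Fajtlowicz conjecture by Fox, Lee
and Sudakov \cite{FLS}. They first secure a large set in which any two vertices can be
joined by short paths, even after many vertices have been used. Only then do they choose
the branch vertices, and they finish greedily. Their connecting lemma needs a dense
graph. We prove a sparse counterpart, and we use an augmenting path argument to attach
the branch vertices to the well connected set.

\medskip
\noindent\textbf{Notation.} For a vertex set $X$, we write $N(X)$ for the set of
vertices outside $X$ with a neighbor in $X$. A path may consist of a single vertex. A
\emph{separation} of a graph is a pair $(P,Q)$ of sets covering its vertices, with no
edge between $P\setminus Q$ and $Q\setminus P$. Its \emph{order} is $|P\cap Q|$. A
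\emph{$K_h$-minor} is a family of $h$ disjoint connected vertex sets, called
\emph{parts}, with an edge between every two of them. Logarithms are natural unless a
base is shown. Constants hidden in $O(\cdot)$ depend only on $\alpha$.

\section{Deducing Theorem \ref{main} from Theorem \ref{small}}

Let $C\ge2$ be a constant for which Theorem \ref{small} holds, and set $\beta=1/(2C)$.
Write $m$ for the minimum in Theorem \ref{main}. If $m\le2C$, then
$\sigma(G)\ge1\ge\beta m$. Otherwise let $t=\lfloor m/C\rfloor\ge\beta m$. We have
$d\ge Ct$ and
\[
 t^2\le\frac{c}{C^2\log(2+c/d)}\le c .
\]
Therefore $Ct^2\log(2+t^2/d)\le c/C<c$. By the definition of the crux, $G$ has no
subgraph as in the conclusion of Theorem \ref{small}. It follows that
$\sigma(G)\ge t\ge\beta m$. \qed

\section{Tools and the idea of the proof}

We quote three results and prove four lemmas. The first result is the theorem from
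\cite{BT,KS2} mentioned above. It lets us assume that $d=O(t^2)$.

\begin{theorem}[Bollob\'as--Thomason, Koml\'os--Szemer\'edi]\label{BTKS}
If $G$ has average degree at least $512t^2$, then $\sigma(G)\ge t$.
\end{theorem}

The other two, from \cite{AST} and \cite[Section 5]{RS}, are needed only when the graph
is very large compared with $t$.

\begin{theorem}[Alon--Seymour--Thomas]\label{AST}
In an $n$-vertex graph with no $K_h$-minor, one can delete at most $h^{3/2}n^{1/2}$
vertices so that every remaining component has at most $n/2$ vertices.
\end{theorem}

\begin{theorem}[Robertson--Seymour]\label{RS}
Let $S$ be a set of $p$ vertices in a graph with a $K_h$-minor, where $h\ge3p/2$.
Suppose that no separation $(P,Q)$ of order less than $p$ has $S\subseteq P$ and a part
of the minor inside $Q\setminus P$. Then for every partition of $S$ into nonempty sets
$S_1,\dots,S_m$ there are disjoint connected subgraphs $F_1,\dots,F_m$ with
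$V(F_i)\cap S=S_i$.
\end{theorem}

For the rest of this section, fix $0<\varepsilon\le1/4$ and real numbers
$c\ge d\ge20$. Define
\[
 \gamma_0=\varepsilon/100,\qquad \psi(x)=\min\{1,(c/x)^{1/20}\},\qquad
 \gamma(x)=\gamma_0\psi(x).
\]
The function $\gamma(x)$ is nonincreasing and $x\gamma(x)$ is increasing.

Our first lemma passes to a subgraph in which sets of size at most $c$ expand at a
constant rate, and larger sets at a slowly decaying rate. The maximization argument is
due to Koml\'os and Szemer\'edi \cite{KS1,KS2}. It was combined with the crux in
\cite{HHKLLW,IKKL}.

\begin{lemma}\label{extract}
Let $G$ have average degree $d$, and suppose that every subgraph on at most $c$ vertices
has average degree less than $(1-2\varepsilon)d$. Then $G$ has a subgraph $H$ on $n>c$
vertices in which every vertex set $X$ of size $x$, with $1\le x\le n/2$, has the
following properties.
\begin{enumerate}
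\item[(i)] $|N(X)|\ge\gamma(x)x$.
\item[(ii)] If $U$ is disjoint from $X$ and $|U|\le\gamma(x)x/2$, then some vertex of
$X$ has degree at least $\gamma(x)d/8$ in $H-U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(x)=1+\varepsilon\psi(x)$. Choose a nonempty subgraph $H$, with $n$ vertices and
average degree $D$, for which $Dg(n)$ is largest. Comparison with $G$ gives
$D\ge d/(1+\varepsilon)>(1-2\varepsilon)d$. Thus $n>c$ and $D\ge d/2$.

We claim that any $z\le3n/4$ vertices of $H$ span average degree at most
$(1-\gamma(z))D$. For $z\le c$ this holds because
$(1-2\varepsilon)d\le(1-\varepsilon)D$. For $z>c$, the average degree is at most
$Dg(n)/g(z)$, and
\[
 1-\frac{g(n)}{g(z)}=\frac{\varepsilon\psi(z)\big(1-(z/n)^{1/20}\big)}{g(z)}
 \ge\frac45\,\varepsilon\psi(z)\big(1-(3/4)^{1/20}\big)\ge\gamma(z).
\]

Since $g$ is nonincreasing, $H-X$ has average degree at most $D$. So at least $Dx/2$
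edges meet $X$. Let $U$ be disjoint from $X$ with $|U|\le x/2$, and apply the claim to
$X\cup U$ with $z=x+|U|$. The number of edges from $X$ to vertices outside $X\cup U$ is
at least
\begin{equation}\label{out}
 \frac D2\big(x-(1-\gamma(z))z\big)=\frac D2\big(\gamma(z)z-|U|\big)
 \ge\frac D2\big(\gamma(x)x-|U|\big).
\end{equation}
Averaging over $X$ gives (ii). Part (i) is clear if $|N(X)|>x/2$. Otherwise take
$U=N(X)$. There are then no edges to count, so the right side of \eqref{out} is at most
zero.
\end{proof}

In the next three lemmas, $H$ is a graph on $n>c$ vertices satisfying (i) and (ii). We
use the parameters
\[
 \eta=\gamma(n),\qquad r=\lceil2/\eta\rceil,\qquad
 q=\left\lceil\log_2\frac{8n}{\eta d}\right\rceil,\qquad L=4qr+5 .
\]
Note that $(1+\eta/2)^r\ge2$ and $2^qd>n$.

We begin with the sparse counterpart of the dependent random choice lemma
\cite[Lemma 3.1]{FLS}. As there, we use the neighborhoods of random vertices, discard a
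small set of bad vertices, and join any two remaining vertices through a vertex close to
both. We also use a halving argument that is standard for expanders (see, e.g.,
\cite{Mo1}). Because of the random neighborhoods, only $q$ halving steps are needed.
This is why Theorem \ref{main} has $\log(2+c/d)$ in place of $\log c$.

\begin{lemma}\label{connect}
Let $y$ be an integer with $d\le y\le n/4$, and let $U$ be a set of at most $\eta y/2$
vertices. There is a set $Y$ of fewer than $3y$ vertices such that any two vertices
outside $U\cup Y$ are joined in $H-U$ by a path with at most $L$ vertices.
\end{lemma}

\begin{proof}
We work in $H-U$, and write $B_i(S)$ for the set of vertices within distance $i$ of $S$.
By (i), a set $X$ with $y\le|X|\le n/2$ has at least $\eta|X|/2$ outside neighbors in
this graph. Therefore
\begin{equation}\label{double}
 |B_i(S)|\ge y\quad\Longrightarrow\quad
 |B_{i+r}(S)|\ge2|B_i(S)|\ \text{ or }\ |B_{i+r}(S)|>n/2 .
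\end{equation}
Call $v$ \emph{bad} if $|B_{2qr+2}(v)|\le n/2$, and let $Y$ be the set of bad vertices.
If two vertices are not bad, then their balls of radius $2qr+2$ meet, which gives the
required path. It remains to bound $|Y|$.

Suppose that $|Y|\ge3y$. By (ii), fewer than $y$ vertices have degree less than
$\eta d/8$. Hence at least $2y$ bad vertices have degree at least $\eta d/8$. Sample
$2^q$ vertices of $H-U$ uniformly and independently. Each of these bad vertices has a
sampled neighbor with probability at least $1-\exp(-2^q\eta d/(8n))>1/2$. Fix a sample
that is adjacent to at least $y$ bad vertices. For every sampled vertex with a bad
neighbor, choose one such neighbor. We obtain a set $S\subseteq Y$ with $|S|\le2^q$ and
$|B_2(S)|\ge y$.

Suppose that $|S|\le2^j$ with $j\ge1$, and that $|B_i(S)|\ge y$. Then
$|B_{i+r}(S)|\ge2y$ by \eqref{double}. Split $S$ into two sets of size at most
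$2^{j-1}$. One of them, say $S'$, has $|B_{i+r}(S')|\ge y$. After $q$ such steps we have
a single vertex $v\in Y$ with $|B_{qr+2}(v)|\ge y$. Since $2^qy>n$, another $q$
applications of \eqref{double} give $|B_{2qr+2}(v)|>n/2$. This contradicts $v\in Y$.
\end{proof}

We do not control where the exceptional set $Y$ lies. To protect a vertex from it, we
give the vertex many private neighbors. In the following lemma a center $z_i$ is allowed
to lie in another set $\Lambda_j$.

\begin{lemma}\label{stars}
Let $s$ and $m$ be positive integers with $s\le\gamma_0c/10$, $m\le\gamma_0d/16$ and
$s(m+1)\le n/4$. Then $H$ has distinct vertices $z_1,\dots,z_s$ and pairwise disjoint
sets $\Lambda_1,\dots,\Lambda_s$ of size $m$ with $\Lambda_i\subseteq N(z_i)$.
\end{lemma}

\begin{proof}
Suppose that $j<s$ vertices and their sets have been chosen, and let
$U=\{z_1,\dots,z_j\}$. Put $x=\lfloor c/4\rfloor\ge c/5$, so that
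$|U|\le\gamma(x)x/2$. By (ii), fewer than $x\le n/4$ vertices of $H-U$ have degree less
than $\gamma_0d/8$ in $H-U$. Let $W$ consist of the other vertices of $H-U$ that lie in
none of $\Lambda_1,\dots,\Lambda_j$. Then $|W|\ge n/2$. By averaging, some vertex
$z_{j+1}\notin U$ has at least $\gamma_0d/16\ge m$ neighbors in $W$. Take $m$ of them as
$\Lambda_{j+1}$.
\end{proof}

The last lemma joins two sets by linearly many disjoint paths of small total length.
A greedy choice would not suffice here, since the paths together may be much larger than
the sets they join. We therefore reroute the earlier paths at each step. Each earlier
path then obstructs the search in only one vertex, whatever its length.

\begin{lemma}\label{menger}
Let $A$ and $Z$ be sets of $a$ vertices each, where $d\le a\le c$, and let
$k\le\gamma_0a/4$ be a positive integer. Then $H$ contains $k$ disjoint paths, each
starting in $A$ and ending in $Z$, with at most $kL$ vertices in total.
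\end{lemma}

\begin{proof}
Suppose that we have $j<k$ disjoint paths from $A$ to $Z$, and let $W$ be the set of
their vertices. It is enough to find $j+1$ such paths that use at most $L$ vertices
outside $W$.

Form the usual network for Menger's theorem. Each vertex $v$ gives two nodes $v^-,v^+$
and an arc $v^-v^+$ of capacity one. Each edge $uv$ gives arcs $u^+v^-$ and $v^+u^-$.
There are also arcs from the source to $v^-$ for $v\in A$, and from $v^+$ to the sink for
$v\in Z$. All arcs other than the arcs $v^-v^+$ have infinite capacity. Our paths define
a flow of value $j$. In its residual network, give cost one to the arcs $v^-v^+$ with
$v\notin W$, and cost zero to all other arcs.

Let $X_i$ be the set of vertices $v$ for which $v^+$ can be reached from the source at
cost at most $i$. If $v\in A\cup N(X_i)$, then $v^-$ can be reached at cost at most $i$.
If also $v\notin W$, then $v\in X_{i+1}$. If instead $v$ lies on one of our paths, we can
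follow that path backwards at no cost, so all its vertices before $v$ belong to $X_i$.
Thus each path contains at most one vertex of $(A\cup N(X_i))\setminus X_i$, and
\[
 |X_{i+1}|\ge|A\cup X_i\cup N(X_i)|-k .
\]
In particular $|X_1|\ge a/2$. When $a/2\le|X_i|\le n/2$, property (i) gives both
$|N(X_i)|\ge\gamma_0a/2\ge2k$ and $|N(X_i)|\ge\eta|X_i|$. In this range we therefore have
$|X_{i+1}|\ge(1+\eta/2)|X_i|$. As $2^qa>n$, it follows that $|X_{qr+1}|>n/2$.

By the symmetric argument, more than $n/2$ vertices $v$ have a residual path of cost at
most $qr+1$ from $v^-$ to the sink. Choose such a vertex $v$ in $X_{qr+1}$. If $v\in W$,
then $v^+v^-$ is a residual arc of cost zero. If $v\notin W$, then the only residual arc
entering $v^+$ comes from $v^-$. In either case $v^-$ can be reached from the source at
cost at most $qr+1$. So there is an augmenting path of cost at most $2qr+2\le L$. Send
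one unit along it, decompose the new flow, and discard any cycles. This gives the
required $j+1$ paths.
\end{proof}

\subsection{Outline of the proof}

Assume that $G$ has no small dense subgraph, and pass to the graph $H$ of Lemma
\ref{extract}. Lemma \ref{stars} supplies $T$ candidates for branch vertices, each with
$T$ private neighbors, where $T$ is a large constant multiple of $t$.

We cannot join the candidates directly by Lemma \ref{connect}. The paths may use about
$t^2L$ vertices, enough to cover all the private neighbors. So we apply Lemma
\ref{stars} a second time, to find $T^2$ vertices called \emph{ports}, each with about
$L/\eta$ private neighbors. The used vertices and the exceptional set can cut off only a
few ports. Lemma \ref{menger} joins a constant proportion of the candidates to many ports
each. We then join ports greedily, and choose the branch vertices at the end among the
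candidates that still have a usable port. A candidate with its paths and ports resembles
a \emph{unit} of Liu and Montgomery \cite{LM}, and discarding damaged units is familiar
from that line of work. The difference is that all our units come from a single flow. It
costs only a constant factor in their number, even when $\eta$ is small.

This argument needs $L/\eta$ to be small compared with $d$, which holds when
$n\le t^7$. For larger $n$, the graph $H$ has a clique minor of order $4T^2$, and we
route the paths through the minor instead. Dense minors were used for linking in a
similar way in \cite{BT,KO}.

\section{Proof of Theorem \ref{small}}

Increasing $\alpha$ strengthens the statement, so we may write $\alpha=1-2\varepsilon$
with $0<\varepsilon\le1/4$. Let $\gamma_0=\varepsilon/100$ and
$K=\lceil28/\gamma_0\rceil$, and let $C$ be sufficiently large in terms of
$\varepsilon$. The constants in $O(\cdot)$ will not depend on $C$. Set
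\[
 \ell=\log(2+t^2/d),\qquad c=Ct^2\ell,\qquad T=Kt,\qquad a=T^2,\qquad k=7tT .
\]
Suppose that $d\ge Ct$ and that every subgraph of $G$ on at most $c$ vertices has average
degree less than $\alpha d$. We must show that $\sigma(G)\ge t$.

By Theorem \ref{BTKS} we may assume that $d<512t^2$. Then $t>C/512$, so $t$ is large as
well. We also have $d\le a\le\gamma_0c/10$ and $k\le\gamma_0a/4$. Let $H$ be given by
Lemma \ref{extract}, and define $n$, $\eta$ and $L$ as in the previous section.

Since $d\ge Ct$ and $n>c\ge Ct^2\log2$, Lemma \ref{stars} applies with $s=m=T$. It gives
a set $B$ of $T$ vertices, the \emph{candidates}, and disjoint sets
$A_v\subseteq N(v)$ of size $T$ for $v\in B$. Let $A$ be the union of these sets, so that
$|A|=a$.

\medskip
\noindent\textbf{Case 1:} $n\le t^7$.

Put $y=\lceil2aL/\eta\rceil$ and $M=\lceil4y/t^2\rceil$. We first check that
\begin{equation}\label{room}
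 a(M+1)\le n/4\qquad\text{and}\qquad M\le\gamma_0d/16 .
\end{equation}
Write $\rho=n/c>1$, so that $\eta=\gamma_0\rho^{-1/20}$. We have
$\log(c/d)\le\log C+2\ell$. Hence
$q=O(\log\rho+\log C+\ell)=O(\rho^{1/20}\ell\log C)$, and
\[
 M=O(L/\eta)=O(q/\eta^2)=O\big(\rho^{3/20}\ell\log C\big).
\]
As $n=C\rho t^2\ell$, this gives $a(M+1)=O(n\log C/C)$. Moreover $\rho\le t^5$,
$\ell=O(\log t)$ and $C<512t$, so $M=O(t^{3/4}\log^2t)=O(t)=O(d/C)$. Both inequalities
in \eqref{room} follow when $C$ is large. They also give $d\le a\le y\le aM\le n/4$, so
$y$ may be used in Lemma \ref{connect}.

Apply Lemma \ref{stars} with $s=a$ and $m=M$. We get a set $Z$ of $a$ vertices and
disjoint sets $\Lambda_z\subseteq N(z)$ of size $M$ for $z\in Z$. Lemma \ref{menger}
gives $k$ disjoint paths from $A$ to $Z$ with at most $kL$ vertices in total. At least
$k-T\ge6tT$ of them avoid $B$. Say that a candidate $v$ \emph{owns} those among them
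that start in $A_v$. Each candidate owns at most $T$ paths. If fewer than $2t$
candidates owned at least $3t$ paths each, the total would be less than $2tT+3tT$. We
can therefore fix a set $B'$ of $2t$ candidates, and $3t$ paths owned by each. We call
these paths the \emph{arms} of the candidate, and their last vertices its \emph{ports}.
Let $U_0$ consist of $B$ and the vertices of all arms.

A \emph{link} between distinct $v,v'\in B'$ consists of a port $z$ of $v$, a port $z'$
of $v'$, and a path in $H-U_0$ from $\Lambda_z$ to $\Lambda_{z'}$ with at most $L$
vertices. Take a maximal family of links in which the paths are disjoint, no port is used
twice, and no pair of candidates is linked twice. Let $U$ be the union of $U_0$ and these
paths. Then
\[
 |U|\le T+7tTL+2t^2L\le aL\le\eta y/2 .
\]
Let $Y$ be given by Lemma \ref{connect}, so that $|U\cup Y|\le4y$.

Call a port $z$ \emph{blocked} if $\Lambda_z\subseteq U\cup Y$. The sets $\Lambda_z$ are
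disjoint, so there are at most $4y/M\le t^2$ blocked ports. Hence at most $t$ candidates
have $t$ or more of them. Choose a set $B''\subseteq B'$ of $t$ candidates, each with
fewer than $t$ blocked ports. A candidate lies in fewer than $2t$ links, so each member
of $B''$ has a port that is neither used nor blocked. If two members of $B''$ were not
linked, Lemma \ref{connect} would give a link between such ports whose path avoids $U$.
This contradicts maximality.

Every two vertices $v,v'\in B''$ are thus linked. Join them by going from $v$ along the
appropriate arm, then along the path of the link, and then backwards along the arm of
$v'$. Different pairs use disjoint arms and disjoint link paths, and all of these avoid
$B$. We obtain a $K_t$-subdivision with branch vertices $B''$.

\medskip
\noindent\textbf{Case 2:} $n>t^7$.

We first show that $H$ has a $K_{4a}$-minor. Let $R$ be a set such that every component
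of $H-R$ has at most $n/2$ vertices. If $|R|\le n/4$, then some union $X$ of these
components has $n/4\le|X|\le n/2$, and $N(X)\subseteq R$. So in all cases
\[
 |R|\ge\eta n/4\ge\gamma_0n^{19/20}/4 .
\]
Since $n^{9/20}>t^{63/20}$ and $t$ is large, this exceeds
$(4a)^{3/2}n^{1/2}=8K^3t^3n^{1/2}$. Theorem \ref{AST} now gives the minor. As
$|A\cup B|\le2a$, we can keep $2a$ of its parts that avoid $A\cup B$. From now on,
``part'' refers to one of these.

Form $Z$ by taking one vertex from each of $a$ parts. Put $H'=H-B$ and
$A'=A\setminus B$. By Lemma \ref{menger}, there are at least $k-T\ge6tT$ disjoint paths
from $A'$ to $Z$ in $H'$.

Call a separation $(P,Q)$ of $H'$ \emph{admissible} if $A'\subseteq P$ and some part
lies inside $Q\setminus P$. The separation $(A',V(H'))$ is admissible. Choose an
admissible $(P,Q)$ of least order $p$, and note that $p\le a$. The parts are pairwise
adjacent, so each of them meets $Q$. Thus each of our paths, together with the part in
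which it ends, is a connected set meeting both $P$ and $Q$. Such a set meets $P\cap Q$.
No vertex lies in more than two of these sets, and so $p\ge3tT$.

A set of fewer than $p$ vertices separating $A'$ from $P\cap Q$ in $H'[P]$ would give an
admissible separation of smaller order. By Menger's theorem, there are therefore $p$
disjoint paths from $A'$ to $P\cap Q$. Let $S\subseteq A'$ be the set of their first
vertices.

We claim that $S$ satisfies the hypothesis of Theorem \ref{RS} in $H'$. There are
$2a\ge3p/2$ parts. Suppose that a separation $(P',Q')$ of order less than $p$ has
$S\subseteq P'$ and a part inside $Q'\setminus P'$. Some part avoids both $P\cap Q$ and
$P'\cap Q'$. It meets $Q$ and $Q'$, so it lies inside
$(Q\cap Q')\setminus(P\cup P')$. Hence $(P\cup P',Q\cap Q')$ is admissible and has order
at least $p$. The separation $(P\cap P',Q\cup Q')$ has $S$ on one side and $P\cap Q$ on
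the other, so the $p$ disjoint paths show that it too has order at least $p$. But these
two orders add up to $|P\cap Q|+|P'\cap Q'|<2p$. This contradiction proves the claim.

Since $|S|\ge3tT$, at least $t$ candidates $v$ have $|S\cap A_v|\ge t$. Otherwise we
would have $|S|\le2tT$. Fix $t$ such candidates. To each pair $v,v'$ of them assign one
vertex of $S\cap A_v$ and one of $S\cap A_{v'}$, using no vertex twice. Partition $S$
into these pairs and singletons. Theorem \ref{RS} gives disjoint paths in $H'$ joining
the pairs. Adding the edges from their ends to the corresponding candidates yields a
$K_t$-subdivision. \qed

\section{Concluding Remarks}

Theorem \ref{main} and the example in the introduction determine, up to a constant
factor, how large a clique subdivision is forced by the average degree and the crux.
Further information about the graph can give more. A $C_4$-free graph has crux
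$\Omega(d^2)$, for which our bound is $\Omega(d/\sqrt{\log d})$, whereas the theorem of
Liu and Montgomery gives $\Omega(d)$. In such a graph a ball can reach order $d^2$ in two
steps, and the crux does not record this. It would be interesting to find a single
parameter that accounts for both results.

One can also ask for subdivisions of other graphs with the same bounds on the degrees
and on the number of edges.

\begin{conjecture}\label{general}
For every $0<\alpha<1$ there is $\beta>0$ such that the following holds. If $G$ has
average degree $d$ and $c_\alpha(G)=c$, then $G$ contains a subdivision of every graph
with no isolated vertices, maximum degree at most $\beta d$, and at most
$\beta c/\log(2+c/d)$ edges.
\end{conjecture}

Theorem \ref{main} is the case of complete graphs. Our proof uses this special case when
it discards candidates with many blocked ports: any $t$ survivors can serve as the branch
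vertices of a clique. For a general graph, a discarded candidate would have to be
replaced.

\end{document}
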